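# A short proof of the factorization theorem for symmetries of generalized solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Djapić, Kunzinger and Pilipović's *Symmetry group analysis of weak solutions* says that, under two conditions on a system of differential equations, every slowly increasing symmetry multiplies the system by a slowly increasing matrix. It follows that classical symmetries act on Colombeau solutions. We give a short, self-contained proof using the inverse function theorem, the chain rule and one fixed bump function. Centring the bump at the point of evaluation removes any need to control an inverse map globally. The original argument needs such control, and two examples show that the hypotheses do not provide it. We also show that the injectivity hypothesis can be dropped.

## 1. The theorem

Consider a system of $s$ differential equations

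$$\Delta(z)=0,\qquad z=(x,u^{(n)})\in\mathcal M^{(n)}.$$

Here $\mathcal M\subset\mathbb R^p\times\mathbb R^q$ is open, and $u^{(n)}$ lists the unknowns $u$ and their derivatives up to order $n$. As in [DKP], the system is *nondegenerate*: $\Delta$ has rank $s$ at its zeros, and every zero is the jet of a smooth local solution.

A smooth function $f$ is *slowly increasing, uniformly for $x$ in compact sets*, if for every multi-index $\alpha$ and every compact set $K$ of admissible values of $x$ there are $C,r\ge0$ such that

$$|\partial^\alpha f(z)|\le C(1+|z|)^r\qquad(x\in K).$$

We then write $f\in\mathcal O$, entrywise for vectors and matrices. The class $\mathcal O$ is closed under sums, products and differentiation. It contains all polynomials and all smooth functions of $x$ alone. As in [DKP], we assume $\Delta\in\mathcal O$.

A *slowly increasing symmetry group* is a local one-parameter group

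$$g_\eta(x,u)=(\Xi_\eta(x),\Phi_\eta(x,u)),\qquad \Phi_\eta\in\mathcal O,$$

that maps smooth solutions to smooth solutions. Its action on jets is denoted by $\operatorname{pr}^{(n)}g_\eta$. Let $\mathcal W\subset\mathbb R\times\mathcal M^{(n)}$ be the whole open set of pairs $(\eta,z)$ for which this action is defined.

Since arbitrary Colombeau functions are to be substituted into $\Delta$ and $\Phi_\eta$, the domains restrict only $\eta$ and $x$, and $u^{(n)}$ takes all values. Section 6 treats domains that also restrict $u$.

**Theorem 1** ([DKP, Theorem 2.1]). *Let $g_\eta$ be a slowly increasing symmetry group of $\Delta=0$. Write $z=(a,v)$, where $v$ consists of $s$ of the coordinates $u^{(n)}$ and $a$ consists of all other coordinates, including $x$. Put $J=\partial\Delta/\partial v$. Suppose that*

1. *the map $\Psi(a,v)=(a,\Delta(a,v))$ is injective;*
2. *$\det J$ has no zeros, and $1/\det J\in\mathcal O$.*

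*Then there is a smooth $s\times s$ matrix $Q$ on $\mathcal W$, with $Q(\eta,\cdot)\in\mathcal O$ for every $\eta$, such that*

$$\Delta(\operatorname{pr}^{(n)}g_\eta(z))=Q(\eta,z)\,\Delta(z).\tag{1}$$

*In particular, if $u$ is smooth and $g_\eta u$ is defined, then, with $\tilde x=\Xi_\eta(x)$,*

$$\Delta\big(\tilde x,\operatorname{pr}^{(n)}(g_\eta u)(\tilde x)\big)=Q\big(\eta,x,\operatorname{pr}^{(n)}u(x)\big)\,\Delta\big(x,\operatorname{pr}^{(n)}u(x)\big).\tag{2}$$

## 2. Earlier work and what is new

The existence of a smooth $Q$ in (1), without bounds, is classical [O, Proposition 2.10]. Kunzinger and Oberguggenberger showed that polynomial bounds on $Q$ transfer the symmetry to Colombeau solutions [KO, Proposition 3.5]. They obtained such bounds when $s=1$ and $J$ is constant [KO, Theorem 3.8]. Theorem 1 is the extension to systems. For later work on the subject see [K] and [KK].

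The only argument for Theorem 1 that I know is the original one, which I quote from the arXiv version of [DKP]. It sets $F_\eta=\Delta\circ\operatorname{pr}^{(n)}g_\eta$ and applies Hadamard's formula in the coordinates $(a,y)=\Psi(a,v)$. This gives

$$Q_{\rm old}(\eta,z)=\int_0^1\partial_y(F_\eta\circ\Psi^{-1})(a,t\Delta(z))\,dt.\tag{3}$$

That route needs three things:

- **(a)** Bounds for the prolonged action. These are imported from [KO, Proposition 3.7], which is proved with two nested Faà di Bruno expansions.
- **(b)** The segment of integration in (3) must lie in the image of $\Psi$.
- **(c)** The derivatives of $F_\eta\circ\Psi^{-1}$ along that segment must grow at most polynomially in $z$.

The proof below replaces (a) by a short induction and dispenses with (b) and (c). In fact, (b) and (c) are both false in general (Section 4), so the original argument is incomplete.

I keep the change of variables and Hadamard's formula from [DKP]. The new step is to multiply $F_\eta$ first by a bump of radius one centred at $z$. The inverse map then matters only where its values lie within distance one of $z$, and there the bounds are immediate. The proof needs no partition of unity, no quantitative inverse function theorem, no lower bound for $|\Delta|$, and no result from [DKP] or [KO].

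Section 3 is the entire proof. Section 5 gives a separate strengthening of the theorem.

## 3. Proof of Theorem 1

**Step 1. The function $F_\eta=\Delta\circ\operatorname{pr}^{(n)}g_\eta$ lies in $\mathcal O$ and vanishes wherever $\Delta$ does.**

The components of $\operatorname{pr}^{(n)}g_\eta$ are $\Xi_\eta$, $\Phi_\eta$, and the functions obtained from $\Phi_\eta$ by repeatedly applying the operators

$$\sum_i \big(\Xi_\eta'(x)^{-1}\big)_{ij}\,D_i\qquad(j=1,\dots,p),$$

where $D_i$ is the total derivative in $x_i$. This is the chain rule for $\partial/\partial\tilde x_j$. These operators preserve $\mathcal O$, because $D_i$ has polynomial coefficients. Thus $\operatorname{pr}^{(n)}g_\eta\in\mathcal O$. Since $\Xi_\eta$ maps compact sets to compact sets, it follows that $F_\eta\in\mathcal O$.

A zero of $\Delta$ is the jet of a solution, and $g_\eta$ maps solutions to solutions. Hence $F_\eta$ vanishes at that zero.

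**Step 2. The formula for $Q$.**

By the hypotheses and the inverse function theorem, $\Psi$ is a diffeomorphism onto an open set $V$. Write its inverse as $(a,y)\mapsto(a,\omega(a,y))$. Fix $\psi\in C^\infty(\mathbb R^s)$, supported in the closed unit ball, with $\psi(0)=1$. On $\mathcal W\times\mathbb R^s$ define

$$H(\eta,a,v,y)=\begin{cases}\psi\big(\omega(a,y)-v\big)\,F_\eta\big(a,\omega(a,y)\big),&(a,y)\in V,\\ 0,&(a,y)\notin V.\end{cases}$$

This function vanishes outside the set

$$\{(\eta,a,v,\Delta(a,v+h)):\ (\eta,a,v)\in\mathcal W,\ |h|\le1\}.$$

That set is closed in $\mathcal W\times\mathbb R^s$, because the unit ball is compact. It also lies in the open region where the first formula applies. So $H$ is smooth.

Since $\omega(a,\Delta(a,v))=v$, we have $H(\eta,z,\Delta(z))=F_\eta(z)$. By Step 1, $H(\eta,z,0)=0$. The fundamental theorem of calculus therefore gives (1), with the smooth matrix

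$$Q(\eta,z)=\int_0^1\partial_yH\big(\eta,z,t\Delta(z)\big)\,dt.\tag{4}$$

Evaluating (1) on the jet of $u$ gives (2).

**Step 3. The bounds.**

Fix $\eta$. Differentiating $\Delta(a,\omega(a,y))=y$ gives

$$\partial_y\omega=J^{-1}(a,\omega),\qquad \partial_a\omega=-(J^{-1}\partial_a\Delta)(a,\omega),$$

and $J^{-1}\in\mathcal O$ by Cramer's rule. By induction, for $(a,y)\in V$, every derivative of $H$ in $(a,v,y)$ is a finite sum of terms

$$(\partial^\beta\psi)(\omega-v)\;b(a,\omega),\qquad b\in\mathcal O.$$

For $(a,y)\notin V$ all derivatives vanish.

Each such term is zero unless $|\omega-v|\le1$. It is therefore bounded by $C(1+|z|)^r$ for $x$ in a compact set and **all** $y$. Since $\Delta\in\mathcal O$, differentiating (4) under the integral sign gives $Q(\eta,\cdot)\in\mathcal O$. ∎

The application to generalized solutions now follows as in [KO] and [DKP]. Recall that a net of smooth functions is *moderate* if, on each compact set, each derivative is $O(\varepsilon^{-k})$ for some $k$. It is *negligible* if, on each compact set, each derivative is $O(\varepsilon^k)$ for every $k$. A Colombeau solution is represented by a moderate net $(u_\varepsilon)$ for which $\Delta(x,\operatorname{pr}^{(n)}u_\varepsilon)$ is negligible.

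**Corollary** ([DKP, Corollary 2.3]). *Under the hypotheses of Theorem 1, $g_\eta$ maps Colombeau solutions to Colombeau solutions.*

*Proof.* Put $u=u_\varepsilon$ in (2). The first factor on the right is moderate, because $Q(\eta,\cdot)\in\mathcal O$, and the second is negligible. Their product is negligible, and it remains so after the change of variable $\tilde x=\Xi_\eta(x)$. ∎

## 4. Why formula (3) does not prove the theorem

Both examples below satisfy all the hypotheses of Theorem 1. In each, $x\in\mathbb R$ and the symmetry group is translation, $x\mapsto x+\eta$.

**The integral can be undefined.** Take

$$\Delta=\arctan u'-u,\qquad v=u'.$$

Then $\Psi$ is injective and $1/J=1+(u')^2$. The image of $\Psi$ is $\{|y+u|<\pi/2\}$. If $|u|>\pi/2$, the point $(a,t\Delta(z))$ lies outside this image for all small $t$.

**The integral can grow exponentially, even if $\Psi$ is onto.** For two unknown functions $f,h$, take

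$$\Delta=\left(\operatorname{arsinh}f-f',\ \frac{h'}{1+x^2f^2}\right),\qquad v=(f,h').$$

The system is equivalent to $f'=\operatorname{arsinh}f$, $h'=0$, so it is locally solvable and invariant under translation. We have $\Delta\in\mathcal O$ and

$$1/\det J=(1+f^2)^{1/2}(1+x^2f^2)\in\mathcal O.$$

The map $\Psi$ is a diffeomorphism of $\mathbb R^5$, with inverse given by

$$f=\sinh(y_1+f'),\qquad h'=(1+x^2f^2)\,y_2.$$

With this value of $f$, the second component of $F_\eta\circ\Psi^{-1}$ is

$$y_2\,\frac{1+x^2f^2}{1+(x+\eta)^2f^2}.$$

Fix $\eta\ne0$ and evaluate (3) at $x=-\eta$, $f=h=h'=0$, $f'=\lambda>0$. On the segment of integration, $y_1=-t\lambda$. Hence

$$(Q_{\rm old})_{22}=\int_0^1\Big(1+\eta^2\sinh^2\big((1-t)\lambda\big)\Big)\,dt
=1+\eta^2\left(\frac{\sinh2\lambda}{4\lambda}-\frac12\right).$$

This grows exponentially in $\lambda$ while $x$ stays fixed, so $Q_{\rm old}(\eta,\cdot)\notin\mathcal O$. For $s\ge2$ the factor in (1) is not unique, and (4) chooses a different one.

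## 5. Injectivity can be dropped

One can replace the inverse map by the classical path-lifting differential equation of Ważewski and Davidenko. The cutoff is then applied to the energy of the path.

**Theorem 2.** *Write $z=(a,v)$, where now $v$ consists of any $m\ge s$ of the coordinates $u^{(n)}$. The conclusions of Theorem 1 and its corollary remain true if hypotheses 1 and 2 are replaced by the following: there is an $m\times s$ matrix $R\in\mathcal O$ with $(\partial_v\Delta)R=I$.*

Taking $R=J^{-1}$ shows that hypothesis 2 alone suffices.

*Proof.* Step 1 is unchanged. For $z=(a,v)$ and $y\in\mathbb R^s$, consider

$$\dot w=-R(a,w)y,\qquad w(0)=v.$$

The set $U$ of pairs $(z,y)$ for which the solution exists on $[0,1]$ is open, and on $U$ the solution depends smoothly on $(z,y)$. Along it,

$$\Delta(a,w(t))=\Delta(z)-ty.\tag{5}$$

Using Euclidean norms on vectors and matrices, define the smooth function

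$$E(z,y)=\int_0^1\Big(|R(a,w)y|^2+\big|\partial_w\big(R(a,w)y\big)\big|^2\Big)\,dt\qquad\text{on }U.$$

Choose $\chi\in C^\infty(\mathbb R)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put

$$H(\eta,z,y)=\chi(E(z,y))\,F_\eta(a,w(1))$$

for $(z,y)\in U$, and $H=0$ otherwise.

*Smoothness.* On $S=\{(z,y)\in U:E\le1\}$, the Cauchy–Schwarz inequality gives $|w(t)-v|\le1$. At a limit point of $S$ in $\mathcal M^{(n)}\times\mathbb R^s$, continuous dependence gives the same bound for as long as the solution exists in $[0,1]$. That solution therefore cannot blow up, so the limit point lies in $U$, and hence in $S$. Thus $S$ is closed and contained in $U$. Since $H$ vanishes off $S$, it is smooth.

*Bounds.* A derivative $\xi=\partial^\alpha w$ with respect to $(z,y)$, where $|\alpha|\ge1$, satisfies

$$\dot\xi=-\partial_w\big(R(a,w)y\big)\,\xi+P_\alpha,\qquad|\xi(0)|\le1.$$

Here $P_\alpha$ is a polynomial in $y$, in derivatives of $R$ at $(a,w)$, and in derivatives of $w$ of order less than $|\alpha|$. On $S$ the coefficient of $\xi$ has $L^1[0,1]$ norm at most one. Gronwall's inequality gives

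$$\sup_t|\xi|\le e\,\big(1+\sup_t|P_\alpha|\big).$$

By induction, starting from $|w-v|\le1$, all derivatives of $w$ are polynomially bounded in $(z,y)$ on $S$, for $x$ in compact sets. The same therefore holds for $E$ on $S$, and for $H(\eta,\cdot,\cdot)$ everywhere.

*Factorization.* We have $H(\eta,z,0)=F_\eta(z)$. By (5) and Step 1, $H(\eta,z,\Delta(z))=0$. Hence

$$Q(\eta,z)=-\int_0^1\partial_yH(\eta,z,t\Delta(z))\,dt$$

is smooth, satisfies (1), and lies in $\mathcal O$ for each $\eta$. Identity (2) and the corollary follow as before. ∎

## 6. Domains that restrict $u$

The proofs use only that $\mathcal M^{(n)}$ and $\mathcal W$ place no restriction on $v$. This holds in the setting of Section 1. It also holds for every open $\mathcal M$ and every local action when the coordinates $v$ are derivatives of positive order.

In the remaining case, $v$ contains an undifferentiated unknown whose range is restricted. The wording of [DKP] asks only that $Q$ be defined on an open neighbourhood of $\{0\}\times\mathcal M^{(n)}$. In that form the statement holds on every domain, as follows.

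The classical result [O, Proposition 2.10] says that if a smooth map to $\mathbb R^s$ has rank $s$ on its zero set, then every smooth function vanishing on that set is a combination of its components with smooth coefficients. Applied on $\mathcal W$, it gives a smooth $Q$ satisfying (1). Replacing $Q(\eta,z)$ by $Q(\eta,z)-Q(0,z)+I$, we may assume $Q(0,\cdot)=I$.

Exhaust $\mathcal M^{(n)}$ by relatively compact open sets $U_j$. Choose $\delta_j>0$ so that $[-\delta_j,\delta_j]\times\overline{U_j}\subset\mathcal W$ and $|\partial_z^\alpha(Q-I)|\le1$ there for $|\alpha|\le j$. Then every $\partial_z^\alpha Q$ is bounded on the neighbourhood $\bigcup_j(-\delta_j,\delta_j)\times U_j$, as required.

In this remaining case, shrinking the domain can be unavoidable. Take $\mathcal M=\mathbb R\times(0,\infty)$, $v=u$, a bump $\psi\ge0$ as in Section 3, and

$$\Delta=u+(u')^2(1-u')+x^2\psi(2u').$$

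Then $J=1$. The zero set is $\{u=(u')^2(u'-1),\ u'>1\}$, so the equation is nondegenerate and invariant under translation in $x$. At $x=u'=0$, identity (1) forces $Q=1+\eta^2/u$, which is unbounded as $u\downarrow0$ whenever $\eta\neq0$.

## References

[DKP] N. Djapić, M. Kunzinger and S. Pilipović, *Symmetry group analysis of weak solutions*, Proc. London Math. Soc. (3) 84 (2002), 686–710; arXiv:math/0104055.

[K] S. Konjik, *Symmetries of conservation laws*, Publ. Inst. Math. (Beograd) (N.S.) 77(91) (2005), 29–51; arXiv:math/0702519.

[KK] S. Konjik and M. Kunzinger, *Generalized group actions in a global setting*, arXiv:math/0504061.

[KO] M. Kunzinger and M. Oberguggenberger, *Group analysis of differential equations and generalized functions*, SIAM J. Math. Anal. 31 (2000), 1192–1213; arXiv:math/9912217.

[O] P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Graduate Texts in Mathematics 107, Springer, 1993.
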